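\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[british]{babel}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\claim}[1]{\medskip\noindent\emph{Claim #1.}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\medskip}

\title{On the complexity of decomposing dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the complexity of deciding whether a dense $n$-vertex graph $G$ has an edge-decomposition into copies of a fixed graph $F$. Write $\delta_F^\ast$ for the fractional decomposition threshold of $F$ and $\chi$ for its chromatic number. For every $\eps>0$ we show the following:
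\begin{enumerate}[label=(\roman*)]
\item the problem is in P if $\delta(G)\ge(\max\{\delta_F^\ast,1-1/\chi\}+\eps)n$;
\item if $F$ is bipartite, then $\delta(G)\ge(1/2+\eps)n$ suffices, and if $F$ also has a bridge, then $\delta(G)\ge\eps n$ suffices;
\item unless P${}={}$NP, the term $1-1/\chi$ in (i) cannot be lowered for any $\chi\ge2$, and the term $\delta_F^\ast$ cannot be omitted.
\end{enumerate}
In every chromatic number there are graphs $F$ for which this range extends well below the decomposition threshold. The algorithm rests on an exact criterion for decomposability, which we prove by iterative absorption. The absorbers are obtained from the pigeonhole principle instead of being constructed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a graph $F$ with at least two edges and no isolated vertices. An \emph{$F$-decomposition} of a graph $G$ is a partition of $E(G)$ into copies of $F$. Confirming a conjecture of Holyer, Dor and Tarsi~\cite{DT} proved that it is NP-complete to decide whether such a partition exists, provided that some component of $F$ has at least three edges.

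For very dense graphs the situation is different. Write $\gcd(F)$ for the greatest common divisor of the degrees of $F$. Call $G$ \emph{$F$-divisible} if $e(F)$ divides $e(G)$ and $\gcd(F)$ divides every degree of $G$. The \emph{decomposition threshold} $\delta_F$ is the infimum of all $\delta\ge0$ such that every sufficiently large $F$-divisible graph $G$ with $\delta(G)\ge\delta|G|$ has an $F$-decomposition. It is known that $\delta_F<1$ (see~\cite{BKLO,GKLMO}, and~\cite{GKO} for a survey). This raises the question of how dense a graph has to be before the decision problem becomes tractable. Accordingly, we consider the following problem.

\begin{itemize}
\item[] $\Dec(F,\delta)$: given a graph $G$ with $\delta(G)\ge\delta|G|$, decide whether $G$ has an $F$-decomposition.
\end{itemize}

If $\delta>\delta_F$, one only has to test divisibility. Alon, Caro and Yuster~\cite{ACY} showed that for $\delta$ very close to $1$ one can even compute the maximum number of edge-disjoint copies of $F$ in polynomial time. As far as we know, there is no general algorithmic result below $\delta_F$.

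The corresponding question for vertex partitions is much better understood. For perfect matchings in dense hypergraphs it was raised by Karpi\'nski, Ruci\'nski and Szyma\'nska~\cite{KRS}, and resolved in the codegree setting by Keevash, Knox and Mycroft~\cite{KKM} and Han~\cite{H}. Han and Treglown~\cite{HT} dealt with $F$-factors in graphs, answering a question of Yuster. In both cases, polynomial-time algorithms exist in a range where the obvious divisibility condition no longer suffices. Here we prove such a result for edge-decompositions. It applies to every $F$, and it is best possible for infinitely many graphs of each chromatic number.

\subsection{A polynomial-time algorithm}

Our bound involves two auxiliary thresholds from~\cite{GKLMO}. An \emph{$F$-packing} is a set of edge-disjoint copies of $F$. Let $\delta_F^{0+}$ be the infimum of all $\delta\ge0$ such that, for every $\eta>0$, every sufficiently large graph $G$ with $\delta(G)\ge\delta|G|$ has an $F$-packing which misses at most $\eta|G|^2$ edges. Let $\delta_F^{vx}$ be the infimum of all $\delta\ge0$ such that, in every sufficiently large graph $G$ with $\delta(G)\ge\delta|G|$, the edges at any given vertex of degree divisible by $\gcd(F)$ can be covered by an $F$-packing. Put
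\[
\kappa_F:=\max\{\delta_F^{0+},\delta_F^{vx}\}.
\]

\begin{theorem}\label{thm:alg}
For every graph $F$ and every $\delta>\kappa_F$, the problem $\Dec(F,\delta)$ is in \textup{P}.
\end{theorem}

Glock, K\"uhn, Lo, Montgomery and Osthus~\cite[Corollaries~11.4 and~14.13, Fact~13.1]{GKLMO} proved the following about these thresholds. We always have $\delta_F^{vx}\le1-1/\chi(F)$. If $\chi(F)\ge3$, then $\delta_F^{0+}\le\delta_F^\ast$, where $\delta_F^\ast$ is defined like $\delta_F$ but for fractional decompositions. If $F$ is bipartite, then $\delta_F^{0+}=0$, while $\delta_F^{vx}=0$ if $F$ has a bridge and $\delta_F^{vx}=1/2$ otherwise. This gives the following more explicit statement.

\begin{cor}\label{cor:explicit}
The problem $\Dec(F,\delta)$ is in \textup{P} in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\delta>\max\{\delta_F^\ast,1-1/\chi(F)\}$;
\item $F$ is bipartite and $\delta>1/2$;
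\item $F$ is bipartite and has a bridge, and $\delta>0$.
\end{enumerate}
\end{cor}

For comparison, $\delta_{K_{s,t}}=2/3$ whenever $s$ and $t$ are not coprime, and $\delta_F\ge1/2$ for every connected bipartite graph $F$ (see~\cite{GKLMO}).

Theorem~\ref{thm:alg} follows from a characterisation of the decomposable graphs in this range. Call $G$ \emph{$F$-integral} if the indicator vector of $E(G)$ is an integer linear combination of indicator vectors of copies of $F$ in $G$. Call $G$ \emph{$(F,C)$-consistent} if for every set $X$ of at most $C$ edges of $G$ there is an $F$-packing $\cP$ in $G$ such that $|\cP|\le|X|$, $\cP$ covers $X$, and $G-\bigcup\cP$ is $F$-integral.

\begin{theorem}\label{thm:criterion}
For every graph $F$ and every $\eps>0$ there is a $C\in\bN$ with the following property. A graph $G$ with $\delta(G)\ge(\kappa_F+\eps)|G|$ has an $F$-decomposition if and only if it is $(F,C)$-consistent.
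\end{theorem}

The combination of a bounded search with a lattice condition goes back to~\cite{KKM}, and finite quotient groups play a central role in~\cite{HT}. Keevash~\cite{K} passes from integral to genuine decompositions in a very general setting. His results assume strong extendability properties of the host, which are not available here.

We also obtain the following for the packing problem of~\cite{ACY}. Note that the divisibility assumption is void if $\gcd(F)=1$.

\begin{cor}\label{cor:packing}
Let $\delta>\kappa_F$. Given a graph $G$ with $\delta(G)\ge\delta|G|$ whose degrees are all divisible by $\gcd(F)$, the maximum size of an $F$-packing in $G$ can be computed in polynomial time.
\end{cor}

\subsection{Hardness and computational thresholds}

Our next result shows that both terms in the definition of $\kappa_F$ are needed.

\begin{theorem}\label{thm:hard}
The problem $\Dec(F,\delta)$ is \textup{NP}-complete in each of the following cases:
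\begin{enumerate}[label=\textup{(\roman*)}]
\item $F$ is a complete $\chi$-partite graph with $\chi\ge2$ whose classes all have size at least $3$, and $\delta<1-1/\chi$;
\item $F=C_\ell$ with $\ell$ odd and $\delta<\ell/(2\ell-2)$, or $F=K_q$ with $q\ge3$ and $\delta<1-1/(q+1)$.
\end{enumerate}
\end{theorem}

We say that $F$ has \emph{computational threshold} $c$ if $\Dec(F,\delta)$ is in P for all $\delta>c$ and NP-complete for all $\delta<c$.

\begin{cor}\label{cor:thresholds}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $s,t\ge3$, the computational threshold of $K_{s,t}$ is $1/2$.
\item Let $\chi\ge3$ and $t\ge3\chi^\chi$. Then the complete $\chi$-partite graph $F=K_{3,\dots,3,t,t}$ has computational threshold $1-1/\chi$. If $3\mid t$, then $\delta_F\ge1-1/(\chi+1)$.
\item For every odd $\ell\ge3$, the computational threshold of $C_\ell$ is $\ell/(2\ell-2)$.
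\end{enumerate}
\end{cor}

Part (iii) uses the recent result that $\delta_{C_\ell}=\ell/(2\ell-2)$. For triangles this is due to Delcourt and Postle~\cite{DP}, and for longer odd cycles see~\cite{GH,GHS,HHW}. We do not determine the computational threshold of every graph; some remaining cases are discussed in Section~\ref{sec:conclusion}.

\section{Overview of the proofs and organisation of the paper}\label{sec:overview}

The proof of Theorem~\ref{thm:criterion} uses iterative absorption in the form developed in~\cite{BKLO,GKLMO}. Above $\kappa_F$, this method covers all edges of $G$ apart from a leftover inside a prescribed set $U$ of bounded size. One would then like to use an absorber for the leftover which was set aside in advance. However, below $\delta_F$ some $F$-divisible leftovers may have no absorber. So we have to understand which leftovers can be absorbed, and to predict whether the actual leftover will be one of them. Since $F$ is arbitrary and the value of $\kappa_F$ is in general unknown, it is hard to see how this could be done by explicit constructions.

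Instead, we apply the iteration to a bounded random sample $B$ of $G$. Suppose that $H_1,\dots,H_K$ are small graphs whose degrees are divisible by $\gcd(F)$. Each $B\cup H_i$ can be decomposed up to a leftover $L_i$ inside the same set $U$. The size of $U$ does not depend on $K$ or on the $H_i$. So if $K$ is large, then $L_i=L_j$ for some $i\ne j$. The graph $B-L_i$ now forms a decomposable graph together with either one of $H_i$ and $H_j$. In other words, it is a `transformer' for these two graphs (see Section~\ref{sec:transformers}).

This suggests that the small graphs fall into boundedly many classes. The difficulty is that a transformer may rely on edges which can be used only once. In Section~\ref{sec:residues} we show that this problem disappears after deleting a suitable bounded set $X$ of edges. The classes then form a finite abelian group, and the graphs in the zero class have many edge-disjoint absorbers. In Section~\ref{sec:weights} we show that the class of a graph is a sum of weights on its edges. This allows us to use the integrality condition, which is global, to show that the final leftover lies in the zero class. The deleted set $X$ is covered at the outset using consistency.

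Section~\ref{sec:tools} collects notation and known results. Theorems~\ref{thm:alg} and~\ref{thm:criterion} and Corollary~\ref{cor:packing} are proved in Section~\ref{sec:criterion}. Section~\ref{sec:hard} contains the reductions for Theorem~\ref{thm:hard}, and Corollary~\ref{cor:thresholds} is derived in Section~\ref{sec:examples}.

\section{Notation and tools}\label{sec:tools}

Throughout, $r:=\gcd(F)$ and $\kappa:=\kappa_F$. We write $|G|$ for the number of vertices of $G$, and call $e(G)$ the \emph{size} of $G$. Subgraphs are usually identified with their edge sets, and $G-X$ denotes the result of deleting the edges in $X$. A graph or multigraph is \emph{$r$-divisible} if all its degrees are divisible by $r$. A graph is \emph{decomposable} if it has an $F$-decomposition; this includes the empty graph $\emptyset$. The notation $x\ll y$ means that $x$ is sufficiently small as a function of $y$.

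A \emph{$(\delta,\mu,m)$-vortex} in $G$ is a sequence $V(G)=U_0\supseteq U_1\supseteq\dots\supseteq U_\ell$ with $|U_\ell|=m$ such that, for each $i\in[\ell]$, we have $|U_i|=\lfloor\mu|U_{i-1}|\rfloor$ and every vertex of $U_{i-1}$ has at least $\delta|U_i|$ neighbours in $U_i$. We need three results from~\cite{GKLMO}.

\begin{lemma}[{\cite[Lemma~4.3]{GKLMO}}]\label{lem:vortex}
Let $1/m'\ll\mu<1$. Every graph $G$ with $|G|\ge m'$ and $\delta(G)\ge\delta|G|$ has a $(\delta-\mu,\mu,m)$-vortex for some $\lfloor\mu m'\rfloor\le m\le m'$.
\end{lemma}

\begin{lemma}[{\cite[Lemma~5.1]{GKLMO}}]\label{lem:near}
Let $1/m\ll\mu,1/|F|$. Let $G$ be an $r$-divisible graph with $\delta(G)\ge(\kappa+3\mu)|G|$, and let $U_0,\dots,U_\ell$ be a $(\kappa+4\mu,\mu,m)$-vortex in $G$. Then $G-L$ is decomposable for some $L\subseteq G[U_\ell]$.
\end{lemma}

\begin{lemma}[{\cite[Lemma~11.1]{GKLMO}}]\label{lem:makediv}
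Let $1/n\ll\mu,1/r$. Every $n$-vertex graph $G$ with $\delta(G)\ge(1/2+\mu)n$ has a subgraph $H$ with $\Delta(H)\le\mu n$ such that $G-H$ is $r$-divisible.
\end{lemma}

The degree condition of the last lemma will be available whenever we need it.

\begin{fact}\label{fact:half}
If $r\ge2$, then $\kappa\ge1/2$.
\end{fact}

\begin{proof}
If $F$ is not bipartite, then complete bipartite graphs show that $\delta_F^{0+}\ge1/2$. Suppose that $F$ is bipartite and that $uv$ is a bridge. In the component of $F-uv$ containing $u$, the degree sums of the two colour classes are equal. But they are congruent to $-1$ and $0$ modulo $r$, a contradiction. So $F$ has no bridge, and $\delta_F^{vx}=1/2$.
\end{proof}

\section{Transformers}\label{sec:transformers}

We say that a graph $T$ \emph{completes} a graph $H$ if $T$ and $H$ are edge-disjoint and $T\cup H$ is decomposable. If $H$ is $r$-divisible, then so is $T$. A \emph{transformer for $H$ and $H'$} is a graph which completes both $H$ and $H'$. An \emph{absorber for $H$} is a transformer for $H$ and $\emptyset$. These notions, and the following way of joining two transformers, are taken from~\cite{BKLO}, except that we impose no conditions on vertex sets.

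\begin{fact}\label{fact:join}
Let $T$ be a transformer for $H$ and $M$, and let $T'$ be a transformer for $M$ and $H'$. Suppose that $T$ and $T'$ are edge-disjoint, and that $T\cup M\cup T'$ is edge-disjoint from $H\cup H'$. Then $T\cup M\cup T'$ is a transformer for $H$ and $H'$.
\end{fact}

Indeed, each of $H\cup T$, $M\cup T'$, $T\cup M$ and $T'\cup H'$ is decomposable.

The next lemma supplies all our transformers. It is essential that $K$ does not depend on~$b$.

\begin{lemma}\label{lem:pigeon}
For every $\eps>0$ there are $K\ge2$ and a function $\tau\colon\bN\to\bN$ with $\tau(b)\ge b$ such that the following holds for all $b\in\bN$. Let $G$ be a graph on $n\ge\tau(b)$ vertices with $\delta(G)\ge(\kappa+\eps)n$. Let $H_1,\dots,H_K$ be $r$-divisible graphs on $V(G)$, each of size at most $b$. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item each $H_i$ is completed by a subgraph of $G$ of size at most $\tau(b)$;
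\item for some $i\ne j$, the graph $G$ contains a transformer for $H_i$ and $H_j$ of size at most $\tau(b)$.
\end{enumerate}
\end{lemma}

The $H_i$ need not be distinct, edge-disjoint or contained in $G$. In particular, (i) applies to any single $r$-divisible graph of size at most $b$.

\begin{proof}
Let $\mu:=\eps/10$, choose $m'$ with $1/m'\ll\mu,1/|F|$, and put $K:=2^{\binom{m'}2}+1$. Given $b$, choose $N$ with $1/N\ll1/b,1/m'$ and put $\tau(b):=N^2$.

Let $S$ be the set of vertices lying on an edge of some $H_i$, so $|S|\le2Kb$. Form $W$ by adding to $S$ a uniformly random set of $N-|S|$ other vertices. Conditional on $v\in W$, the number of neighbours of $v$ in $W\setminus S$ is hypergeometric with mean at least $(\kappa+9.5\mu)N$. By Chernoff's bound, the expected number of $v\in W$ with fewer than $(\kappa+9\mu)N$ such neighbours is at most $Ne^{-\Omega(\mu^2N)}<1$. Fix $W$ for which there is no such $v$.

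There is an $r$-divisible spanning subgraph $B$ of $G[W]-G[S]$ with $\delta(B)\ge(\kappa+8\mu)N$. This is trivial if $r=1$, and otherwise it follows from Fact~\ref{fact:half} and Lemma~\ref{lem:makediv}. Another random choice gives a set $U_1\subseteq W\setminus S$ of $\lfloor\mu N\rfloor$ vertices in which every vertex of $W$ has at least $(\kappa+7\mu)|U_1|$ neighbours in $B$. By Lemma~\ref{lem:vortex}, $B[U_1]$ has a $(\kappa+6\mu,\mu,m)$-vortex $U_1,\dots,U_\ell$ with $\lfloor\mu m'\rfloor\le m\le m'$.

Let $i\in[K]$. Since $B$ and $H_i$ are edge-disjoint, $B\cup H_i$ is an $r$-divisible graph on $W$. The sequence $W,U_1,\dots,U_\ell$ is a $(\kappa+4\mu,\mu,m)$-vortex in it. By Lemma~\ref{lem:near}, $(B\cup H_i)-L_i$ is decomposable for some graph $L_i$ on $U_\ell$. As $U_\ell\cap S=\emptyset$, we have $L_i\subseteq B[U_\ell]$. Hence $B-L_i$ completes $H_i$, which proves (i). There are fewer than $K$ subgraphs of $B[U_\ell]$, so two of the $L_i$ coincide. This proves (ii).
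\end{proof}

\section{Residues}\label{sec:residues}

In this section we assign to each small $r$-divisible graph a `residue' in a finite abelian group, in such a way that graphs with residue zero can be absorbed. A map $\psi$ from a family of graphs to an abelian group is \emph{additive} if $\psi(H\cup H')=\psi(H)+\psi(H')$ whenever $H$ and $H'$ are edge-disjoint and $H,H',H\cup H'$ all belong to the family.

\begin{lemma}\label{lem:residue}
Let $1/n\ll1/C\ll1/b,\eps,1/|F|$, and let $G$ be an $n$-vertex graph with $\delta(G)\ge(\kappa+\eps)n$. Then there are an integer $s$ with $b\le s\le C$, a set $X$ of at most $s$ edges of $G$, a finite abelian group $\Gamma$, and a map $\psi$ from the $r$-divisible subgraphs of $G-X$ of size at most $b$ to $\Gamma$, such that
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item $\psi$ is additive;
\item $\psi(H)=0$ whenever $H$ is decomposable;
\item if $\psi(H)=0$ and $Y$ is any set of at most $s^3$ edges, then $G-X-Y$ contains an absorber for $H$ of size at most $s$.
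\end{enumerate}
\end{lemma}

We will choose a largest family of graphs no two of which have a transformer, and label every other graph by the member of this family into which it can be transformed. For this to work, the family has to remain largest when the parameters are relaxed. We arrange this first.

\begin{proof}
Take $K$ and $\tau$ from Lemma~\ref{lem:pigeon}, applied with $\eps/2$. As $n$ is large, that lemma applies to $G$ after the deletion of any bounded set of edges below. For $0\le j<K$ define
\begin{align*}
b_0&:=b, & b_{j+1}&:=3\tau(b_j),\\
t_K&:=\tau(b_K), & t_j&:=12t_{j+1},\\
x_0&:=Kt_0, & x_{j+1}&:=2x_j+2K(2x_j)^3.
\end{align*}
Thus $b_0\le\dots\le b_K\le t_K\le\dots\le t_0\le x_0\le\dots\le x_K$, and we may assume that $C\ge2x_K$.

\step{Step 1: A largest family.}

A \emph{$j$-family} is a sequence of $r$-divisible subgraphs of $G$, each of size at most $b_j$, with the following property: for some set $Z$ of at most $x_j$ edges, no two terms of the sequence have a transformer of size at most $t_j$ in $G-Z$. Let $k_j$ be the maximum length of a $j$-family. Every $j$-family is a $(j+1)$-family, and $k_K<K$ by Lemma~\ref{lem:pigeon}(ii). So $1\le k_0\le\dots\le k_K<K$, and we can fix $j<K$ with $k_j=k_{j+1}=:k$.

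Let $M_1,\dots,M_k$ be a $j$-family with corresponding set $Z$. Put
\[
X:=Z\cup M_1\cup\dots\cup M_k,\quad G':=G-X,\quad s:=2x_j,\quad \beta:=b_{j+1},\quad t:=t_{j+1}.
\]
Then $|X|\le s$, $\beta\le t$, $12t\le s$ and $x_{j+1}=s+2Ks^3$. Moreover,
\begin{equation}\label{eq:separated}
\text{no two of $M_1,\dots,M_k$ have a transformer of size at most $12t$ in $G'$.}
\end{equation}
Call a graph \emph{small} if it is an $r$-divisible subgraph of $G$ of size at most $\beta$. Write $H\sim H'$ if, for every set $Y$ of at most $2s^3$ edges, $G'-Y$ contains a transformer for $H$ and $H'$ of size at most $t$.

\claim{1} Let $N_1,\dots,N_k$ be small graphs, no two of which have a transformer of size at most $t$ in $G'$. Then every small graph $H$ satisfies $H\sim N_i$ for some $i$.

\medskip
Otherwise, for each $i$ there is a set $Y_i$ showing that $H\not\sim N_i$. The set $X\cup Y_1\cup\dots\cup Y_k$ has at most $x_{j+1}$ edges. It shows that $H,N_1,\dots,N_k$ is a $(j+1)$-family, contrary to $k_{j+1}=k$.

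\step{Step 2: Defining $\psi$.}

By \eqref{eq:separated} and Claim~1, for each small $H\subseteq G'$ we can choose $\psi(H)\in[k]$ with $H\sim M_{\psi(H)}$.

\claim{2} Let $H\subseteq G'$ be small. If $H$ and $M_i$ have a transformer $T\subseteq G'$ of size at most $10t$, then $\psi(H)=i$.

\medskip
Choose a transformer $T'\subseteq G'-T$ for $H$ and $M_{\psi(H)}$ of size at most $t$. The graph $T\cup H\cup T'$ lies in $G'$, so it is edge-disjoint from $M_1,\dots,M_k$. By Fact~\ref{fact:join}, it is a transformer for $M_i$ and $M_{\psi(H)}$. Its size is at most $12t$, so $\psi(H)=i$ by \eqref{eq:separated}.

\claim{3} Let $H,H'\subseteq G'$ be small and edge-disjoint. If they have a transformer $T\subseteq G'$ of size at most $8t$, then $\psi(H)=\psi(H')$.

\medskip
Choose a transformer $T'\subseteq G'-T-H$ for $H'$ and $M_{\psi(H')}$ of size at most $t$. By Fact~\ref{fact:join}, $T\cup H'\cup T'$ is a transformer for $H$ and $M_{\psi(H')}$. Its size is at most $10t$, so Claim~2 applies.

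\medskip
The graphs $M_i$ are not available as parts of transformers in $G'$. The next claim provides substitutes for them which avoid any given set of edges.

\claim{4} Let $|Y|\le2s^3$. Then $G'-Y$ contains edge-disjoint small graphs $N_1,\dots,N_k$ of size at most $\beta/3$ with $\psi(N_i)=i$ for all $i$. Moreover, $H\sim N_{\psi(H)}$ for every small $H\subseteq G'$ which is edge-disjoint from all the $N_i$.

\medskip
Using Lemma~\ref{lem:pigeon}(i) repeatedly, choose edge-disjoint graphs $A_1,\dots,A_k\subseteq G'-Y$ of size at most $\tau(b_j)=\beta/3$ such that $A_i$ completes $M_i$. These graphs are small. Suppose that $i\ne i'$ and that $T\subseteq G'$ is a transformer for $A_i$ and $A_{i'}$ of size at most $t$. Then $A_i\cup T\cup A_{i'}$ is a transformer for $M_i$ and $M_{i'}$, contrary to \eqref{eq:separated}. So Claim~1 applies to $A_1,\dots,A_k$.

In particular, for each $i$ there is a $\pi(i)$ with $M_i\sim A_{\pi(i)}$. Claim~2 gives $\psi(A_{\pi(i)})=i$, so $\pi$ is a permutation. Put $N_i:=A_{\pi(i)}$. If $H$ is as in the claim, then $H\sim N_i$ for some $i$ by Claim~1, and $i=\psi(H)$ by Claim~3.

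\claim{5} Let $H,H'\subseteq G'$ be small with $\psi(H)=\psi(H')$, and let $|Y|\le s^3$. Then $G'-Y$ contains a transformer for $H$ and $H'$ of size at most $3t$.

\medskip
Apply Claim~4 to $Y\cup H\cup H'$ and let $N:=N_{\psi(H)}$. Then $H\sim N$ and $H'\sim N$. Choose a transformer $T\subseteq G'-Y-H'$ for $H$ and $N$. Then choose a transformer $T'\subseteq G'-Y-H-T$ for $N$ and $H'$. Both can be taken of size at most $t$. By Fact~\ref{fact:join}, $T\cup N\cup T'$ is as required.

\step{Step 3: The group structure.}

Given $i,i'\in[k]$, take edge-disjoint small graphs $H,H'\subseteq G'$ such that $\psi(H)=i$, $\psi(H')=i'$ and $H\cup H'$ is small. Such graphs exist by Claim~4. Define $i\oplus i':=\psi(H\cup H')$.

To see that this is well defined, let $J,J'$ be another choice. By Claim~4 we can compare both choices with a third one which is edge-disjoint from them. So we may assume that $H,H',J,J'$ are pairwise edge-disjoint. Claim~5 gives edge-disjoint transformers $T$ for $H,J$ and $T'$ for $H',J'$, both avoiding all four graphs. Then $T\cup T'$ is a transformer for $H\cup H'$ and $J\cup J'$ of size at most $6t$. Hence $\psi(H\cup H')=\psi(J\cup J')$ by Claim~3.

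The operation $\oplus$ is commutative and has identity $\psi(\emptyset)$. By Claim~4, any three elements of $[k]$, not necessarily distinct, are represented by edge-disjoint graphs of size at most $\beta/3$. This shows that $\oplus$ is associative. Next, suppose that $i\oplus l=i'\oplus l$, and let $H,H',J$ be such representatives of $i,i',l$. By Claim~5, $H\cup J$ and $H'\cup J$ have a transformer $T\subseteq G'$ of size at most $3t$. Then $T\cup J$ is a transformer for $H$ and $H'$, so $i=i'$ by Claim~3. Thus $\Gamma:=([k],\oplus)$ is a finite commutative monoid with cancellation, and hence an abelian group.

Property (R1) holds by the definition of $\oplus$. If $H$ is decomposable, then $\emptyset$ is a transformer for $H$ and $\emptyset$, so (R2) follows from Claim~3. Finally, (R3) is Claim~5 with $H'=\emptyset$.
\end{proof}

\section{Edge weights}\label{sec:weights}

So far, residues are defined only for graphs of bounded size. We now show that they are induced by a weighting of the edges. Let $D:=(\mathbb R/\mathbb Z)^d$ for some $d\in\bN$. Every finite abelian group embeds in such a group, and in $D$ every equation $qx=y$ with $q\in\bN$ has a solution. Given $w\colon E(G)\to D$, we write $w(H):=\sum_{e\in H}w(e)$.

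\begin{lemma}\label{lem:weights}
Let $1/n\ll1/b\ll1/a,1/r,\eps$. Let $G$ be an $n$-vertex graph, and suppose that $r=1$ or $\delta(G)\ge(1/2+\eps)n$. Let $\psi$ be an additive map from the $r$-divisible subgraphs of $G$ of size at most $b$ to $D$. Then there is a function $w\colon E(G)\to D$ such that $w(H)=\psi(H)$ for all $r$-divisible $H\subseteq G$ of size at most $a$.
\end{lemma}

The gadgets in the proof are similar to those in~\cite[Lemma~11.1]{GKLMO} and to the fake edges and anti-edges of~\cite{DP2}.

\begin{proof}
If $r=1$, put $w(e):=\psi(\{e\})$. So let $r\ge2$. Put $c:=6ar^4$; we may assume that $b\ge(c+1)(r^3+1)$. For a multigraph $J$ on $V(G)$, let $\partial J$ be its degree vector modulo $r$.

Let $u,v$ be vertices, possibly equal. Every vertex of $N(u)$ has at least $2\eps n$ neighbours in $N(v)$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem, there is a $K_{r,r}$ avoiding $u$ and $v$ with one class in $N(u)$ and the other in $N(v)$. Let $xy$ be one of its edges, with $x$ in the first class. Replacing $xy$ by $ux$ and $yv$ gives a \emph{fake edge}, a graph of size $r^2+1$ with $\partial=\one_u+\one_v$. The union of $r-1$ edge-disjoint fake edges is an \emph{anti-edge} for $u,v$. It has size at most $r^3$ and $\partial=-\one_u-\one_v$. The same argument finds these graphs after any bounded set of edges has been deleted.

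\step{Step 1: Extending $\psi$ to multigraphs.}

Let $J$ be an $r$-divisible multigraph consisting of edges $e_1,\dots,e_h$ of $G$, where $h\le c$ and repetitions are allowed. Choose anti-edges $A_1,\dots,A_h$ for $e_1,\dots,e_h$ which are edge-disjoint from each other and from $J$. Put
\[
\Psi(J):=\sum_{i\in[h]}\psi(e_i\cup A_i)-\psi(A_1\cup\dots\cup A_h).
\]
We check that this does not depend on the $A_i$. Suppose that we replace $A_1$ by an anti-edge $A_1'$ which is edge-disjoint from all the graphs above, and let $R:=A_2\cup\dots\cup A_h$. Then
\[
\psi(e_1\cup A_1)+\psi(A_1'\cup R)=\psi(e_1\cup A_1\cup A_1'\cup R)=\psi(e_1\cup A_1')+\psi(A_1\cup R),
\]
so the value is unchanged. Any two choices can be turned into a common third choice by such replacements.

Using edge-disjoint anti-edges throughout, we obtain $\Psi(J+J')=\Psi(J)+\Psi(J')$ whenever $J,J'$ are $r$-divisible and $e(J)+e(J')\le c$. If $J$ is simple, then $\sum_i\psi(e_i\cup A_i)=\psi(J)+\psi(\bigcup_iA_i)$, so $\Psi(J)=\psi(J)$.

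\step{Step 2: Defining $w$.}

Fix a vertex $z$ and an anti-edge $Z$ for $z,z$. For each vertex $v$, let $Q_v$ be the sum of a fake edge for $z,z$ and an anti-edge for $z,v$. Then $\partial Z=-2\cdot\one_z$, $\partial Q_v=\one_z-\one_v$ and $e(Q_v)\le2r^3$. Let $r':=r/\gcd(r,2)$. Choose $\alpha_v,\gamma\in D$ with $r\alpha_v=\Psi(rQ_v)$ and $r'\gamma=\Psi(r'Z)$, and define
\[
w(uv):=\Psi(uv+Q_u+Q_v+Z)-\alpha_u-\alpha_v-\gamma.
\]
Let $H\subseteq G$ be $r$-divisible of size at most $a$. Then $r\mid2e(H)$, so $r'\mid e(H)$. We have
\[
\sum_{uv\in H}(uv+Q_u+Q_v+Z)=H+\sum_v\frac{d_H(v)}r\,(rQ_v)+\frac{e(H)}{r'}\,(r'Z),
\]
and this multigraph has at most $6ar^3\le c$ edges. Applying $\Psi$ to both sides gives $w(H)=\Psi(H)=\psi(H)$.
\end{proof}

\section{The decomposition criterion}\label{sec:criterion}

We can now combine the previous two sections.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
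Suppose that $G$ has an $F$-decomposition. Given $X$, let $\cP$ consist of those copies in the decomposition which contain an edge of $X$. This shows that $G$ is $(F,C)$-consistent for every $C$.

For the converse, let $\mu:=\eps/10$ and choose constants with
\[
1/n_0\ll1/C'\ll1/b\ll1/m'\ll\mu,1/|F|.
\]
Put $K:=2^{\binom{m'}2}$, $a:=m'^2$ and $C:=n_0^2$. Let $G$ be an $(F,C)$-consistent graph on $n$ vertices with $\delta(G)\ge(\kappa+\eps)n$. If $n<n_0$, then consistency applied to $E(G)$ gives an $F$-decomposition. So assume that $n\ge n_0$.

Apply Lemma~\ref{lem:residue}, with $C'$ in place of $C$, to obtain $s$, $X$, $\Gamma$ and $\psi$. Embed $\Gamma$ in a group $D=(\mathbb R/\mathbb Z)^d$. By Fact~\ref{fact:half} and (R1), we can apply Lemma~\ref{lem:weights} to $G-X$ with $\eps/2$ in place of $\eps$. Let $w$ be the resulting weighting. Since $e(F)\le a$, (R2) implies that
\begin{equation}\label{eq:zero}
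w(F')=0\quad\text{for every copy $F'$ of $F$ in $G-X$.}
\end{equation}
By consistency, there is an $F$-packing $\cP$ with $|\cP|\le s$ which covers $X$ and for which $G_1:=G-\bigcup\cP$ is $F$-integral. In particular, $G_1$ is $r$-divisible. As $G_1\subseteq G-X$, integrality and \eqref{eq:zero} give $w(G_1)=0$.

By Lemma~\ref{lem:vortex}, $G_1$ has a $(\kappa+8\mu,\mu,m)$-vortex $U_0,\dots,U_\ell$ with $\lfloor\mu m'\rfloor\le m\le m'$. Let $i$ be the largest index with $|U_i|\ge Ks/\mu$. Then $i<\ell$ and $|U_i|\le2Ks/\mu^2$.

There are at most $K$ graphs $L\subseteq G_1[U_\ell]$ which are $r$-divisible and satisfy $\psi(L)=0$. For each of them in turn, use (R3) to choose an absorber $A_L$ of size at most $s$ which avoids $\bigcup\cP$, $G[U_i]$ and all the earlier absorbers. This is possible since $s\ge b$, so that the number of edges to be avoided is at most
\[
e(F)s+2K^2s^2/\mu^4+Ks\le s^3.
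\]

Let $G_2:=G_1-\bigcup_LA_L$. Each $A_L$ is decomposable, so $G_2$ is $r$-divisible and $w(G_2)=0$. We have removed at most $Ks\le\mu|U_i|$ edges from $G_1$, none of them inside $U_i$. Hence $\delta(G_2)\ge(\kappa+7\mu)n$, and $U_0,\dots,U_\ell$ is a $(\kappa+7\mu,\mu,m)$-vortex in $G_2$. By Lemma~\ref{lem:near}, there is an $L\subseteq G_2[U_\ell]=G_1[U_\ell]$ such that $G_2-L$ is decomposable. This graph $L$ is $r$-divisible and has size at most $a$. By \eqref{eq:zero},
\[
\psi(L)=w(L)=w(G_2)=0.
\]
So we have reserved an absorber $A_L$. Now $G$ is the edge-disjoint union of $\bigcup\cP$, $G_2-L$, $A_L\cup L$ and the remaining absorbers, all of which are decomposable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Take $C$ from Theorem~\ref{thm:criterion} with $\eps:=\delta-\kappa$. For an $n$-vertex graph, there are $n^{O(C|F|)}$ pairs $(X,\cP)$ to consider in the definition of consistency. For each of them, $F$-integrality of $G-\bigcup\cP$ means that a linear system with coefficients in $\{0,1\}$, at most $n^2$ equations and at most $n^{|F|}$ unknowns has an integer solution. This can be decided in polynomial time~\cite{KB}.
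\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:packing}]
By Lemmas~\ref{lem:vortex} and~\ref{lem:near}, there is a constant $C''=C''(F,\delta)$ such that some $F$-packing misses at most $C''$ edges of $G$. So it suffices to test, for every set $L$ of at most $C''$ edges, whether $G-L$ is decomposable. If $G$ is large, then Theorem~\ref{thm:alg} applies to $G-L$ with $(\delta+\kappa)/2$ in place of $\delta$. Graphs of bounded order are handled by exhaustive search.
\end{proof}

\section{Hardness}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. Membership in NP is clear. In both reductions we place a hard instance inside a dense decomposable graph, chosen so that its edges do not make the instance easier.

\subsection{Dense decomposable graphs}

These graphs come from Wilson's cyclotomic method. Given a prime $p\equiv1\pmod{2\lambda}$, let $\Omega_0$ be the subgroup of index $\lambda$ in $\bF_p^\times$, and let $\Omega_0,\dots,\Omega_{\lambda-1}$ be its cosets. Note that $-1\in\Omega_0$.

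\begin{lemma}[Wilson~{\cite[Theorem~3]{W}}]\label{lem:wilson}
Suppose that $p$ is sufficiently large in terms of $\lambda$ and $h$. For any numbers $c_{ij}\in\{0,\dots,\lambda-1\}$, where $1\le i<j\le h$, there are $a_1,\dots,a_h\in\bF_p$ with $a_j-a_i\in\Omega_{c_{ij}}$ for all $i<j$.
\end{lemma}

Let $R$ be a graph and let $\Phi$ be a finite multiset of homomorphisms $F\to R$. For $e\in E(R)$, let $m(e)$ be the number of pairs $(\phi,f)\in\Phi\times E(F)$ with $\phi(f)=e$. Suppose that $m(e)\le\lambda$ for all $e$, and call $m(e)/\lambda$ the \emph{load} of $e$. Define a graph $R_p$ on $V(R)\times\bF_p$ by joining $(u,x)$ to $(v,y)$ if $uv\in E(R)$ and $x-y\in\Omega_c$ for some $c<m(uv)$. The degree of $(u,x)$ is $p-1$ times the total load of the edges at $u$.

\begin{prop}\label{prop:blowup}
If $p$ is sufficiently large, then $R_p$ has an $F$-decomposition in which every copy of $F$ projects to $R$ by a member of $\Phi$.
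\end{prop}

\begin{proof}
For each $e\in E(R)$, label the pairs $(\phi,f)$ with $\phi(f)=e$ by $0,\dots,m(e)-1$. For each $\phi\in\Phi$, Lemma~\ref{lem:wilson} gives distinct elements $(a_i)_{i\in V(F)}$ such that $a_j-a_i\in\Omega_c$ whenever $ij\in E(F)$ and $(\phi,ij)$ has label $c$. Take the copies of $F$ given by $i\mapsto(\phi(i),x+ga_i)$, for $x\in\bF_p$ and $g\in\Omega_0$. As $x$ and $g$ vary, the edge $ij$ is mapped exactly once to each edge over $\phi(ij)$ whose difference lies in $\Omega_c$.
\end{proof}

In our applications, $R$, $\Phi$ and $\lambda$ depend only on $F$ and $\delta$. By the prime number theorem for arithmetic progressions, given $n$ we can find a suitable prime $p\ge n$ with $p=O(n)$. We can then construct $R_p$ and its decomposition in time polynomial in $n$.

\subsection{Cliques and odd cycles}

The reduction uses the standard space barrier for these graphs (see~\cite{GKO}), with one extra vertex class.

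\begin{proof}[Proof of Theorem~\ref{thm:hard}\textup{(ii)}]
Let $k:=\chi(F)-1$. In both cases $F$ is $r$-regular and $r$-edge-connected, and it becomes $k$-colourable when an edge or a vertex is deleted. The bound on $\delta$ in the theorem equals
\[
\delta_0:=\frac{k-1}k\cdot\frac{e(F)}{e(F)-1}.
\]
Let $M$ be a large constant, and let $R$ be the complete graph on $W_1\cup\dots\cup W_k\cup\{z\}$, where $|W_i|=M$ for all $i$. An edge of $R-z$ is \emph{inner} if it lies in some $W_i$, and \emph{crossing} otherwise. Let $\Phi_1$ consist of all embeddings of $F$ into $R-z$ which use exactly one inner edge. Let $\Phi_2$ consist of all embeddings of $F$ into $R$ which use $z$ and no inner edge.

Give the members of $\Phi_2$ equal weights so that each edge at $z$ has load $1$. By symmetry, each crossing edge receives the same load, which is $O(1/M)$. Give the members of $\Phi_1$ equal weights so that each crossing edge has total load $1$. Each inner edge then has load $(k-1)/(e(F)-1)+O(1/M)<1$. All weights are rational, so clearing denominators yields $\Phi$ and $\lambda$. We have $\delta(R_p)\ge(\delta_0-O(1/M)-O(1/p))|R_p|$.

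Given any graph $H$, choose a large $p\ge|H|$ and place $H$ on the independent set $S:=\{z\}\times\bF_p$. Let $G:=R_p\cup H$, so that $\delta(G)\ge\delta|G|$. If $H$ is decomposable, then so is $G$.

Conversely, suppose that $G$ is decomposable. Assign weight $1$ to the edges over inner edges, $0$ to the edges over crossing edges, $1/r$ to the edges leaving $S$, and $1/e(F)$ to the edges of $H$. The copies given by Proposition~\ref{prop:blowup} have weight $1$, so the total weight of $G$ is $e(G)/e(F)$. A copy of $F$ inside $S$ has weight $1$. A copy avoiding $S$ has weight at least $1$, as $\chi(F)>k$. Any other copy has at least $r$ edges leaving $S$. So it has weight at least $1$, and weight greater than $1$ if it contains an edge of $H$. Hence in any $F$-decomposition of $G$ all copies have weight exactly $1$, and those containing an edge of $H$ lie inside $S$. Thus $H$ is decomposable. The result now follows from~\cite{DT}.
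\end{proof}

\subsection{Complete multipartite graphs}

Here we reduce from positive 1-in-3-SAT. An instance consists of a set of variables and a list of clauses, each of which is a set of three variables. It is \emph{satisfiable} if there is a truth assignment in which every clause contains exactly one true variable. Deciding this is NP-complete~\cite{S}.

\begin{lemma}\label{lem:stars}
Let $d\ge3$. Given an instance $I$, we can construct in polynomial time a bipartite graph $H$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $I$ is satisfiable, then $H$ has a $K_{1,d}$-decomposition;
\item if $H$ has an orientation in which every outdegree is $0$ or at least $d$, then $I$ is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
Discard unused variables and repeat every clause $2(d-2)$ times. Each variable $x$ now occurs in $(d-2)n_x$ clauses for some $n_x\ge2$. Represent $x$ by a cycle of length $2n_x$ whose vertices are alternately called positive and negative. For each clause $c$, add vertices $c^+$ and $c^-$. Join $c^+$ to a positive vertex of each variable in $c$ and to $d-2$ new leaves. Join $c^-$ to a negative vertex of each variable in $c$ and to $d-1$ new leaves. Do this so that every cycle vertex has degree exactly $d$. The resulting graph $H$ is bipartite.

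In an orientation as in (ii), the leaves are sinks and each cycle vertex is a source or a sink. Sources and sinks alternate along each cycle. Call $x$ true if its positive vertices are sources. If $c$ has $j$ true variables, then $c^+$ has outdegree $d+1-j$ and $c^-$ has outdegree $d-1+j$. Both numbers are positive, hence at least $d$, and so $j=1$. Conversely, a satisfying assignment yields in the same way an orientation with all outdegrees in $\{0,d\}$, which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}\textup{(i)}]
Let $P_1,\dots,P_\chi$ be the classes of $F$, where $d:=|P_1|$ is smallest. Let $V(F)=[h]$ and $N:=2e(F)$, so that $r\mid N$. Given an instance $I$, take $H$ from Lemma~\ref{lem:stars}. Let $H^\ast$ be the disjoint union of copies $H_u$ of $H$, indexed by $u\in[N]^h$. Fix a bipartition of $H$, and let $S_A,S_B$ be the resulting bipartition of $H^\ast$.

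\step{Step 1: The core.}

Let $\omega:=hN^h(|H|+e(H))$, and let $L$ be a large constant depending on $F$. Take new disjoint sets $A_1,B_1$ of $L\omega+1$ vertices each, and $D_3,\dots,D_\chi$ of $\omega$ vertices each. Order $A_1$ and $B_1$ arbitrarily, and let $D^\ast:=D_3\cup\dots\cup D_\chi$, which is empty if $\chi=2$. Let $G_A$ be the graph on $S_A\cup A_1\cup D^\ast$ with the following edges:
\begin{itemize}
\item all edges inside $A_1$;
\item for each $v\in S_A$, the edges from $v$ to all but the first $d_{H^\ast}(v)+1$ vertices of $A_1$;
\item all edges from $D^\ast$ to $S_A\cup A_1$, except those at the first vertex of $A_1$;
\item all edges between different sets $D_i$.
\end{itemize}
Define $G_B$ on $S_B\cup B_1\cup D^\ast$ in the same way, but without the last group of edges. The \emph{core} is $G_0:=H^\ast\cup G_A\cup G_B$.

Since $N$ divides both $\omega$ and the number of copies of $H$, the sizes of $G_A$ and $G_B$ are divisible by $e(F)$. For the same reason, in each of $G_A$ and $G_B$ all degrees are divisible by $N$, except that $v\in S_A\cup S_B$ has degree congruent to $-d_{H^\ast}(v)$ modulo $N$.

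We claim that $G_0$ is decomposable if $I$ is satisfiable. Fix a $K_{1,d}$-decomposition of $H$. For each star $\sigma$ in it and each $u\in[N]^h$, we extend the corresponding star in $H_u$ to a copy of $F$. The leaves play the role of $P_1$, and the centre plays the role of a vertex of $P_2$. For the rest of $P_2$ we use vertices which are private to this copy. They lie in $A_1$ if the leaves are in $S_A$, and in $B_1$ otherwise, and they are not among the first $\Delta(H)+1$ vertices of that set. For each $j\ge3$, each $i\in P_j$ and each line of $[N]^h$ in the $i$th coordinate direction, reserve a separate vertex of $D_j$ for $\sigma$. The role of $i$ is played by the vertex belonging to the line through $u$.

There are enough vertices for these choices. The copies are edge-disjoint, because lines in different directions share at most one point. Each reserved vertex lies in exactly $N$ copies, all of which use the same number of its edges in $G_A$, and likewise in $G_B$. Moreover, the $N^h$ copies arising from one star $\sigma$ use equally many edges of $G_A$, and likewise of $G_B$. As the copies cover $H^\ast$, it follows that the uncovered parts of $G_A$ and of $G_B$ are both $F$-divisible. Each of these two graphs has more than $L\omega$ vertices, and each of its vertices has $O(\omega)$ non-neighbours in it, with a constant depending only on $F$. Since $\delta_F<1$ and $L$ is large, both are decomposable. This proves the claim.

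\step{Step 2: Increasing the minimum degree.}

Let $M$ be a large constant. Let $R$ have vertex classes $A',B',E_3',\dots,E_\chi'$ of $M$ vertices each, and all edges except those between $A'$ and $B'$ and those inside some $E_i'$. Consider the $\chi$-cliques of $R$ which have exactly one vertex in each $E_i'$. Let $\Phi$ consist of all homomorphisms of $F$ onto such cliques. Each clique contributes the same amount $\theta$ to $m(e)$ for each of its edges $e$. An edge inside $A'$ or $B'$ lies in $M^{\chi-2}$ of the cliques, and every other edge lies in $(M-1)M^{\chi-3}$ of them. So with $\lambda:=\theta M^{\chi-2}$, the graph $R_p$ has $\chi Mp$ vertices and is regular of degree $(\chi-1)(M-1)(p-1)$.

Let $A,B,E_3,\dots,E_\chi$ be the vertex sets of $R_p$ lying over the classes of $R$. Choose a large $p\ge Mh(|G_0|+e(G_0))$. Place $S_A\cup A_1$ inside $\{x\}\times\bF_p$ for one vertex $x\in A'$, place $S_B\cup B_1$ inside $\{y\}\times\bF_p$ for one $y\in B'$, and place each $D_i$ inside $E_i$. From the decomposition of $R_p$, discard every copy of $F$ which contains an edge of $G_0$. This lowers each degree by at most $he(G_0)\le p/M$. Let $G$ be the union of $G_0$ and the remaining copies. Then $\delta(G)\ge\delta|G|$, and $G$ is decomposable if $I$ is satisfiable.

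\step{Step 3: Recovering an assignment.}

In $G$, the sets $S_A,S_B,E_3,\dots,E_\chi$ are independent, and the edges between $A$ and $B$ are precisely those of $H^\ast$. Let $F'$ be a copy of $F$ in $G$ which contains an edge of $H^\ast$. Each $E_i$ meets at most one class of $F'$, so at least two classes lie entirely in $A\cup B$.

Suppose that $A$ and $B$ both meet at least two classes of $F'$. Then every vertex of $F'$ in $A$ has a neighbour in $B$, and so lies in $S_A$. But two of these vertices are adjacent, a contradiction. So by symmetry we may assume that $B$ meets exactly one class $P$. All vertices of $F'$ in $A\setminus P$ are adjacent to $P\cap B$. They therefore lie in $S_A$, and hence in a single class $P'$. Thus $P$ and $P'$ are the only classes meeting $A\cup B$, and so $P'\subseteq A$. It follows that $F'\cap H^\ast$ is the complete bipartite graph between $P\cap B$ and $P'$, where $|P'|\ge d$.

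Given an $F$-decomposition of $G$, orient the edges of each such graph $F'\cap H^\ast$ towards $P'$. Then every outdegree in $H^\ast$ is $0$ or at least $d$. By Lemma~\ref{lem:stars}(ii), $I$ is satisfiable.
\end{proof}

\section{Computational thresholds}\label{sec:examples}

It remains to bound $\delta_F^{0+}$ for the graphs in Corollary~\ref{cor:thresholds}(ii). Given a proper colouring of $F$, the corresponding \emph{condensation} is the weighted graph on the set of colours in which $ij$ has weight equal to the number of edges of $F$ between colours $i$ and $j$. For a weighted graph $W$, a \emph{fractional $W$-decomposition} of $G$ expresses the indicator vector of $E(G)$ as a non-negative linear combination of copies of $W$ in $G$.

\begin{theorem}[Bryant, Dukes, Horsley, Maenhaut and Montgomery~{\cite[Theorem~1.3]{BDHMM}}]\label{thm:condensation}
Let $W$ be a condensation of $F$ and let $\eta>0$. Every sufficiently large graph $G$ with a fractional $W$-decomposition has an $F$-packing which misses at most $\eta|G|^2$ edges.
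\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:thresholds}]
Part (i) follows from Corollary~\ref{cor:explicit}(ii) and Theorem~\ref{thm:hard}(i). Part (iii) follows from Theorem~\ref{thm:hard}(ii) and the value of $\delta_{C_\ell}$.

For the first assertion of (ii), by Theorems~\ref{thm:alg} and~\ref{thm:hard}(i) it suffices to show that $\delta_F^{0+}\le1-1/\chi$. Let $W$ be the condensation given by the classes of $F$. It is a weighted $K_\chi$ in which one edge has weight $t^2$ and all others have weight at most $3t$. Let $G$ be an $n$-vertex graph with $\delta(G)\ge(1-1/\chi)n$. Any $\chi-1$ or fewer vertices have at least $n/\chi$ common neighbours. So the number $q_e$ of $\chi$-cliques containing an edge $e$ satisfies
\[
(n/\chi)^{\chi-2}\le(\chi-2)!\,q_e\le n^{\chi-2}.
\]
On each such clique place a copy of $W$ whose heaviest edge is $e$, scaled so that $e$ has weight $1/q_e$. The sum of these $q_e$ copies is $\one_e+u_e$, where $u_e$ is a non-negative vector vanishing at $e$. For every edge $f$ we have
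\[
\sum_eu_e(f)\le q_f\binom\chi2\frac{3}{t\min_eq_e}\le\frac{3\chi^\chi}{2t}\le\frac12.
\]
Hence $x\mapsto\one-\sum_ex_eu_e$ maps $[0,1]^{E(G)}$ into itself and is a contraction in the maximum norm. Its fixed point satisfies $\sum_ex_e(\one_e+u_e)=\one$, which gives a fractional $W$-decomposition of $G$. Theorem~\ref{thm:condensation} now yields $\delta_F^{0+}\le1-1/\chi$.

Finally, suppose that $3\mid t$, and let $N:=2e(F)$, which is divisible by $3$. Take a complete $(\chi+1)$-partite graph whose parts $V_1,\dots,V_{\chi+1}$ have the same large size, divisible by $N$. Delete a $K_{N,N}$ in which one class has one vertex in $V_1$ and the rest in $V_3$, while the other has one vertex in $V_2$ and the rest in $V_4$. The resulting graph $G$ is $F$-divisible, has minimum degree at least $(1-1/(\chi+1))|G|-N$, and satisfies $e_G(V_1,V_2)\equiv-1\pmod3$. In any copy of $F$ in $G$, each $V_i$ meets at most one class, so at most one class is split between two parts. Thus if the copy has an edge between $V_1$ and $V_2$, then one of these two parts contains an entire class. So the copy has a multiple of $3$ edges between $V_1$ and $V_2$, and $G$ is not decomposable.
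\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We do not know whether $\Dec(F,\delta)$ is NP-complete for all $\delta<\delta_F^{0+}$. This is particularly interesting for cliques. For $q\ge4$, Delcourt, Henderson, Lesgourgues and Postle~\cite{DHLP} showed that $\delta_{K_q}>1-1/(q+1)$, so Theorem~\ref{thm:hard}(ii) leaves a gap. Among bipartite graphs, the first open case is $C_4$. Corollary~\ref{cor:explicit} gives an algorithm for all $\delta>1/2$, whereas $\delta_{C_4}=2/3$, but our reduction needs classes of size at least $3$.

The algorithm in Theorem~\ref{thm:alg} decides whether a decomposition exists without producing one, and the exponent of its running time depends on $\delta$. It would be desirable to remove both restrictions, and to extend Corollary~\ref{cor:packing} to graphs with arbitrary degrees.

\end{document}
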